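\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bfD}{\boldsymbol{\mathcal{D}}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
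\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{The sharp exponent for Journ\'e operators with matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the norm of any biparameter Journ\'e operator on a matrix-weighted space $L^p(W)$ over the plane, $1<p<\infty$, is controlled by the power $1+\frac1{p(p-1)}$ of the product $A_p$ characteristic of $W$, times a fixed power of its logarithm. The exponent is optimal and equals the one-parameter exponent. For $p=2$ it is $3/2$, where $5$ was known. We also show that, in contrast to the one-parameter case, a logarithmic factor is necessary for every $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{itemize}
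\item $\av f_E$ is the average of $f$ over $E$, $|A|$ is the operator norm of a matrix, and $u\cdot v$ is the hermitian pairing on $\C^d$.
\item Rectangles are written $R=I\times J$. The halves of $I$ are $I_\pm$, and $\ch_i(I)$ is the set of its dyadic subintervals of length $2^{-i}|I|$.
\item $\E$ is the arithmetic mean over a finite set.
\item $\delta_Iu:=\av u_{I_+}-\av u_I$. In two variables, $\delta^1_I$ and $\delta^2_J$ act in $x_1$ and $x_2$ respectively.
\item $M$ is the dyadic maximal function, over intervals or over rectangles.
\end{itemize}
Constants $c,C$ and those implicit in $\lesssim$ and $\sim$ may depend on the exponents and on the matrix size $d$. When a parameter $L\ge2$ has been specified, $x\lessapprox y$ means $x\lesssim L^{n}y$ for an absolute constant $n$. Replacing $L$ by $CL$ does not affect this relation, and we do so freely.

\section{Introduction}

Let $1<p<\infty$. A matrix weight $W$ is a locally integrable function with values in the positive definite complex $d\times d$ matrices, and $\|f\|_{L^p(W)}:=\|W^{1/p}f\|_{L^p}$. Put $W':=W^{-1/(p-1)}$. The biparameter characteristics of weights on $\R^2$ are
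\[
[W,V]_{A_p}:=\sup_R\frac1{|R|}\int_R\Big(\frac1{|R|}\int_R|W(x)^{1/p}V(y)^{1/p'}|^{p'}dy\Big)^{p/p'}dx,\qquad [W]_{A_p}:=[W,W']_{A_p},
\]
where $R$ runs over all axis-parallel rectangles.

The one-parameter theory began with the work of S.~Treil and A.~Volberg \cite{TV}, and its sharp exponent is now known to be
\[
\alpha(p):=1+\frac1{p(p-1)}.
\]
The upper bound for Calder\'on--Zygmund operators is due to Nazarov--Petermichl--Treil--Volberg \cite{NPTV} for $p=2$ and to Cruz-Uribe--Isralowitz--Moen \cite{CIM} in general. Domelevo--Petermichl--Treil--Volberg \cite{DPTV} proved sharpness for $p=2$, and Jiao--Quan--Wu--Xie \cite{JQWX} for all $p$. Bu--Yang--Yuan \cite{BYY} gave a different construction.

Much less is known for the biparameter singular integrals of J.-L.~Journ\'e \cite{J}. Domelevo--Kakaroumpas--Petermichl--Soler i Gibert \cite{DKPS} bounded them on $L^2(W)$ by $[W]_{A_2}^5$, and treated paraproduct-free operators for all $p$, with exponent $9/2$ at $p=2$. Boundedness of general Journ\'e operators for all $p$ was then obtained by E.~Vuorinen \cite{V} through extrapolation, and by Kakaroumpas--Soler i Gibert \cite{KS} through vector-valued inequalities. These arguments iterate one-parameter weighted estimates. Even for the double Hilbert transform $H\otimes H$, iteration only gives the exponent $2\alpha(p)$.

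We show that the second parameter costs only logarithms.

\begin{thm}\label{t:main}
There is an absolute constant $c_0$ with the following property. Let $1<p<\infty$, let $T$ be any Journ\'e operator on $\R\times\R$, and let $W,U$ be $d\times d$ biparameter $A_p$ weights. Then
\[
\|T\|_{L^p(W)\to L^p(W)}\lesssim_T [W]_{A_p}^{\alpha(p)}\log^{c_0}(e+[W]_{A_p}),
\]
and more generally
\[
\|T\|_{L^p(U)\to L^p(W)}\lesssim_T [W,U']_{A_p}^{1/p}\,[W]_{A_p}^{1/p'}\,[U]_{A_p}^{\frac1{p(p-1)}}\log^{c_0}(e+[W]_{A_p}+[U]_{A_p}).
\]
\end{thm}

Weights depending only on $x_1$ show, by \cite{DPTV,JQWX}, that $\alpha(p)$ cannot be lowered when $d\ge2$. One may ask whether the one-parameter bound itself holds. It does not.

\begin{thm}\label{t:lower}
Let $1<p<\infty$. For all large $t$ there is a $4\times4$ weight $W$ with $[W]_{A_p}\le t$ and
\[
\|H\otimes H\|_{L^p(W)\to L^p(W)}\gtrsim t^{\alpha(p)}(\log t)^{\max(1/p,1/p')}.
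\]
\end{thm}

We do not determine the optimal power of the logarithm, nor the optimal exponent for $d=1$. To our knowledge, Theorem \ref{t:main} is nevertheless new for scalar weights too. Note that $[W]_{A_p}$ is not comparable to the largest characteristic of the one-variable slices of $W$. With respect to the latter, tensor products double the one-parameter exponent. Statements that a doubled scalar exponent is sharp, as in \cite{DWW}, should be understood in that sense.

The closest results beyond iteration concern the scalar strong maximal operator on $L^2(w)$. A.~Lerner \cite{L} found the lower bound $[w]_{A_2}\sqrt{\log[w]_{A_2}}$, and S.~Ombrosi and G.~Rey \cite{OR} lowered the exponent in the upper bound from $2$ to $7/4$.

\subsection{Main difficulties}
The first difficulty is to avoid paying for the weight once in each variable. In Section \ref{s:max} we prove a maximal inequality that pays only once. The $A_p$ condition controls the number of chains of nested rectangles through a typical point, and we reduce the count of non-nested rectangles to a count of chains. This is the only place where a power of $[W]_{A_p}$ or $[U]_{A_p}$ is spent.

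Next, we must pass from maximal functions to square functions at logarithmic cost, without biparameter stopping times. We use smooth cutoffs, in the tradition of Gundy--Stein \cite{GS} and Brossard \cite{B}, to localize to rectangles on which everything varies by at most a power of the characteristic (Section \ref{s:scalar}). There a vector function can be rounded to polynomially many values. The resulting scalar estimates are homogeneous of degree one, so they add up without loss (Section \ref{s:matrix}). For $p\ne2$ a second cutoff is needed, which we control by a volume argument in $\C^d$.

Theorem \ref{t:main} is deduced in Section \ref{s:model}. Theorem \ref{t:lower} is proved in Section \ref{s:lower}, which can be read independently.

\section{Background}

\subsection{Reducing matrices}
Let $V$ be a biparameter matrix $A_q$ weight. Its reducing matrix $\cV_R$ is a positive definite matrix with $|\cV_Ry|\sim\av{|V^{1/q}y|^q}_R^{1/q}$ for $y\in\C^d$. Let $\cV'_R$ be that of $V^{-1/(q-1)}$ for the exponent $q'$. We use the following facts, found in \cite[Sections 3 and 9]{DKPS}.
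\begin{itemize}
\item[(W1)] $[W,U']_{A_p}^{1/p}\sim[U',W]_{A_{p'}}^{1/p'}$. Moreover $|\cV_R^{-1}y|\lesssim|\cV_R'y|$ and $1\lesssim|\cV_R'\cV_R|\lesssim[V]_{A_q}^{1/q}$.
\item[(W2)] For every invertible matrix $B$, the scalar weight $\sigma=|V^{1/q}B|^q$ satisfies $[\sigma]_{A_q}\lesssim[V]_{A_q}$ and $\av\sigma_R\sim|\cV_RB|^q$.
\item[(W3)] A scalar weight satisfies $\av{\sigma^{1+\e}}_R\le4\av\sigma_R^{1+\e}$ on dyadic rectangles if $0<\e<(16[\sigma]_{A_q})^{-1}$.
\end{itemize}
For invertible matrices we set $\dist(A,B):=\log\max(|AB^{-1}|,|BA^{-1}|)$. This is a pseudometric.

\subsection{Journ\'e operators}
We take the definition of a Journ\'e operator from \cite{J} and \cite[Section 2]{DKPS}, and use it only through H.~Martikainen's representation theorem \cite{M}; see also \cite[Section 7]{HPW}. For $f,g\in C_c^\infty\otimes C_c^\infty$, it bounds $|(Tf,g)|$ by an average, over product dyadic grids, of sums $\sum_n c_n\Lambda_n(f,g)$. Here $\Lambda_n$ is a model form of complexity $k_n$, and $\sum_nc_n(1+k_n)^s\le C(T,s)$ for all $s>0$. Up to exchanging $f$ with $g$, or $x_1$ with $x_2$, the model forms of complexity $k$ are
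\begin{gather}
\sum_R|R|\,\E_{P,P',Q,Q'}|\delta^1_P\delta^2_Qf\cdot\delta^1_{P'}\delta^2_{Q'}g|,\label{shift}\\
\sum_R|R|\beta_R|\av f_R\cdot\delta^1_I\delta^2_Jg|,\qquad
\sum_R|R|\beta_R|\av{\delta^1_If}_J\cdot\av{\delta^2_Jg}_I|,\label{full}\\
\sum_R|R|\,\E_{P,P'}\beta_R^{PP'}|\av{\delta^1_Pf}_J\cdot\delta^1_{P'}\delta^2_Jg|.\label{partial}
\end{gather}
The means are over $P\in\ch_i(I)$, $P'\in\ch_{i'}(I)$, $Q\in\ch_j(J)$, $Q'\in\ch_{j'}(J)$, with fixed $i,i',j,j'\le k$. The coefficients $\beta\ge0$ come from normalized product BMO and BMO functions. By $H^1$--BMO duality, for all $t_R,t_J\ge0$ and all $I,P,P'$,
\begin{equation}\label{duality}
\sum_R|R|\beta_Rt_R\lesssim\int\Big(\sum_Rt_R^2\1_R\Big)^{1/2},\qquad
\sum_J|J|\beta^{PP'}_{I\times J}t_J\lesssim\int\Big(\sum_Jt_J^2\1_J\Big)^{1/2}.
\end{equation}

\section{A truncated strong maximal function}\label{s:max}

In Sections \ref{s:max}--\ref{s:matrix}, all rectangles are dyadic subrectangles of $\Omega:=[0,1)^2$. Let $V$ be a matrix $A_q$ weight, $A:=[V]_{A_q}$, and $L\ge\log(e+A)$. Set $\sigma_R:=|V^{1/q}\cV_R^{-1}|^q$, so that $\av{\sigma_R}_R\sim1$. For $0\le F\in L^1(\Omega)$ define
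\[
m_R:=\big\langle F\,\1_{\{F\le e^L\av{F^{1/2}}_R^2\,\sigma_R\}}\big\rangle_R,\qquad M_{V,L}F:=\sup_Rm_R\1_R .
\]

\begin{thm}\label{t:max}
There holds $\int M_{V,L}F\lesssim AL^4\int F$.
\end{thm}

Call a family $\cS$ sparse if its members $R$ have disjoint subsets of measure at least $|R|/4$. Let $N_s(x;\cS,R)$ be the number of $(R_1,\dots,R_s)\in\cS^s$ with $R\supseteq R_1\supseteq\dots\supseteq R_s\ni x$. For an integer $a\ge2$, call $X\subseteq I$ \emph{$a$-thin} if $|X|\le4^{-a}|I|$. Every subset of $I$ is called $1$-thin.

\begin{lm}\label{l:chains}
There is a constant $C_0$ such that, uniformly in $s\ge1$, for sparse $\cS$, $a$-thin $X\subseteq I$ and $b$-thin $Y\subseteq J$,
\[
\int_RN_s(x;\cS,R)\sigma_R(x)\,dx\lesssim(C_0A)^s|R|,\qquad\int_{X\times Y}\sigma_R\lesssim\Big(\frac{C_0As^2}{ab}\Big)^s|R|.
\]
\end{lm}

\begin{proof}
By (W2) and Jensen's inequality, $\av{\sigma_R}_{R''}\lesssim A\av{\sigma_R^{1/2}}_{R''}^2$ for all $R''$. Sparseness and the $L^2$ bound for $M$ therefore give, for every $R'$,
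\[
\sum_{R''\in\cS,\ R''\subseteq R'}\int_{R''}\sigma_R\le C_0A\int_{R'}\sigma_R.
\]
Iterating this proves the first estimate.

For $1\le n<a$ let $\cF_n$ consist of the maximal $I'\subseteq I$ with $\av{\1_X}_{I'}>4^{-n}$, and let $\cF_a=\{I\}$. On members of $\cF_n$ the density of $X$ is at most $2\cdot4^{-n}$, so $\cF_{n-1}$ covers at most half of each of them. Almost every point of $X$ lies in $a$ intervals of $\cF=\bigcup\cF_n$. Construct $\cG$ from $Y$ in the same way. Then $\cF\times\cG$ is sparse, and $N_s(x;\cF\times\cG,R)\ge(a/s)^s(b/s)^s$ a.e.\ on $X\times Y$. The second estimate now follows from the first.
\end{proof}

Step 1 below is a multilevel version of Rey's variational form of the C\'ordoba--Fefferman selection; see \cite[Section 2]{OR}. The idea of exploiting the product structure of crossing rectangles also appears in \cite{OR}.

\begin{proof}[Proof of Theorem \ref{t:max}]
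\emph{Step 1: selection.} Since $\|M(F^{1/2})\|_2^2\lesssim\int F$, it suffices to estimate $\int\max_{R\in\cR}m_R\1_R$ for a finite family $\cR$ on which $m_R>\av{F^{1/2}}_R^2$. Call $n(R):=\lfloor\log_2m_R\rfloor$ the level of $R$. We may assume that distinct rectangles of equal level are never nested. For $\cS\subseteq\cR$ put $\phi_\cS:=\max_{R\in\cS}2^{n(R)}\1_R$, and choose $\cS$ to maximize
\[
\int\phi_\cS-\frac12\sum_{R\in\cS}2^{n(R)}|R|.
\]
Comparison with $\cS\setminus\{R\}$ shows that
\begin{equation}\label{half}
\Big|R\cap\bigcup\{R'\in\cS\setminus\{R\}:n(R')\ge n(R)\}\Big|\le\frac{|R|}2,\qquad R\in\cS.
\end{equation}
In particular $\cS$ is sparse. Comparison with $\cS\cup\{R\}$ shows that $\phi_\cS>2^{n(R)-2}$ on at least a third of each $R\in\cR$. Hence
\begin{equation}\label{selected}
\int\max_{R\in\cR}m_R\1_R\lesssim\|M(\phi_\cS^{1/2})\|_2^2\lesssim\sum_{R\in\cS}m_R|R|.
\end{equation}

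\emph{Step 2: good points.} For $R\in\cS$ put $X_R(1):=I$. For $a\ge2$ let $X_R(a)$ be the set of $x_1\in I$ for which one of the following holds:
\begin{itemize}
\item[(i)] $\dist(\cV_R,\cV_{I'\times J})>C_1(a+L)$ for some $I'$ with $x_1\in I'\subseteq I$;
\item[(ii)] more than $2a$ rectangles $I'\times J'\in\cS$ of level $n(R)$ satisfy $x_1\in I'\subsetneq I$ and $J'\supseteq J$.
\end{itemize}
We check that $X_R(a)$ is $a$-thin. By (W1) and (W2),
\[
|\cV_{R'}\cV_R^{-1}|^q\sim\av{\sigma_R}_{R'},\qquad|\cV_R\cV_{R'}^{-1}|^{q'}\lesssim\av{|V^{-1/q}\cV_R|^{q'}}_{R'},
\]
and for $R'=R$ both averages are at most $e^{CL}$. By the weak $(1,1)$ inequality in $x_1$, (i) holds on a set of measure at most $2^{-2a-1}|I|$ if $C_1$ is large. Now consider the members of $\cS$ of level $n(R)$ whose second side contains $J$. Their first sides are distinct, and $I''\subsetneq I'$ forces $J''\supsetneq J'$. By \eqref{half}, such intervals $I''$ cover at most half of $I'$. So (ii) also holds on a set of measure at most $2^{-2a-1}|I|$. Define $Y_R(b)\subseteq J$ symmetrically.

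Let $s:=\lceil C_2L\rceil$, and let $h\ge2$ be the least power of two with $h\ge eC_0As^2$. Let $G_R$ be the set of $x\in R$ such that
\begin{itemize}
\item[(G1)] $c\,m_R\sigma_R(x)\le F(x)\le e^Lm_R\sigma_R(x)$;
\item[(G2)] $N_s(x;\cS,R)\le(eC_0A)^s$;
\item[(G3)] $x\notin X_R(a)\times Y_R(h/a)$ for $a=1,2,4,\dots,h$.
\end{itemize}
For small $c$, the integral of $F$ over the set given by (G1) is at least $\frac34m_R|R|$. By Lemma \ref{l:chains}, the integral of $\sigma_R$ over the set where (G2) or (G3) fails is $\lesssim e^{-s}|R|\log h$. This is below $\frac14e^{-L}|R|$ if $C_2$ is large. Thus $\int_{G_R}F\ge\frac12m_R|R|$. By \eqref{selected}, it remains to prove that $\sum_{R\in\cS}\1_{G_R}\lesssim AL^4$.

\emph{Step 3: counting.} Fix $x$. If $x\in G_R$, let $a/2$ be the largest of $1,2,4,\dots,h$ with $x_1\in X_R(a/2)$, and let $b:=2h/a$. By (G3) we have $a\le h$, $x_1\notin X_R(a)$ and $x_2\notin Y_R(b)$. There are $O(L)$ possible pairs $(a,b)$. It suffices to show that the family $\cG$ of rectangles belonging to one pair has $O(AL^3)$ members.

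Each level contains at most $2\min(a,b)+1$ members of $\cG$, because (ii) fails for the widest of them and its counterpart fails for the tallest. Suppose next that $R,R'\in\cG$ are not nested, say $R\cap R'=I'\times J$. Since (i) and its counterpart fail, passing through $R\cap R'$ gives $\dist(\cV_R,\cV_{R'})\le C_1(a+b+2L)$. This controls $|\log(\sigma_R(x)/\sigma_{R'}(x))|$, so (G1) yields
\[
|n(R)-n(R')|\le D:=\lceil C(a+b+L)\rceil.
\]

Split the levels into blocks of $D$ consecutive integers. As $ab=2h$ and $L\lesssim\sqrt h$, each block contains at most $C_3h$ members of $\cG$. Keep every second block, retaining $n\ge\#\cG/2$ rectangles. Retained rectangles from different blocks are nested. If $n\ge2sC_3h$, there are therefore at least $n(n/2)^s/(s+1)!$ chains of $s+1$ retained rectangles. By (G2), applied to the largest member of a chain, there are at most $n(eC_0A)^s$. Since $(s+1)!\le(s+1)^s$, this forces $n\lesssim sA$. In all cases $\#\cG\lesssim sh\lesssim AL^3$.
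\end{proof}

\section{Localized scalar square functions}\label{s:scalar}

Fix $L\ge2$ and integers $0\le i,j\le k\le L$. Let $\cD$ be the set of dyadic subintervals of $[0,1)$ of length at least $2^{-N}$, and let $\bfD:=\cD\times\cD$. No constant will depend on $N$. Put $\tau_J:=1$ if $|J|=2^{-N}$, and $\tau_J:=0$ otherwise. All functions in this section are real and integrable.

\subsection{One-parameter estimates}

\begin{lm}\label{l:energy}
If $u\ge0$, then
\[
\sum_{I\subseteq I_0,\ \av u_I\le e^L}|I|\frac{|\delta_Iu|^2}{\av u_I+e^{-L}}\lesssim L\int_{I_0}u.
\]
\end{lm}

\begin{proof}
The concave function $\Phi(t)=\lambda(1-e^{-t/\lambda})$ satisfies $0\le\Phi(t)\le t$, and $-\Phi''\gtrsim1/\lambda$ on $[0,2\lambda]$. Telescoping $|I|\Phi(\av u_I)$ gives $\sum_{\av u_I\le\lambda}|I||\delta_Iu|^2/\lambda\lesssim\int_{I_0}u$. Sum over the powers of two $\lambda\in[e^{-L},2e^L]$.
\end{proof}

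\begin{lm}\label{l:cutoff}
Let $v_1,v_2\ge0$ and $\mu_1,\mu_2>0$. Let $\cJ$ be the set of $J\in\cD$ with $\av{v_n}_J\ge\mu_n$ for $n=1,2$, and define $\cJ^*$ likewise with $\mu_n/4$. Suppose that $u\ge e^{-L}$, and that $\av u_J\le e^L$ on $\cJ^*$. Then for every $\phi$,
\begin{multline*}
\sum_{J\in\cJ}|J|\,\E_{Q\in\ch_j(J)}\frac{|\delta_Q\phi|^2}{\av u_Q}+\int\sup_{J\in\cJ}\frac{\av\phi_J^2}{\av u_J}\1_J\\
\lessapprox\sum_{J\in\cJ^*}|J|\Big[\tau_J+\sum_{n=1}^2\frac{|\delta_Jv_n|^2}{\av{v_n}_J^2}\Big]\E_{Q\in\ch_{k+1}(J)}\frac{\av\phi_Q^2}{\av u_Q}.
\end{multline*}
\end{lm}

\begin{proof}
For a sequence $X=(X_J)$ write $\delta X_J:=\frac12(X_{J_+}-X_{J_-})$ and $\Delta X_J:=\frac12(X_{J_+}+X_{J_-})-X_J$. Then
\begin{equation}\label{leibniz}
\begin{split}
\Delta(XY)&=X\Delta Y+(Y+\Delta Y)\Delta X+\delta X\,\delta Y,\\
\delta(XY)&=(X+\Delta X)\delta Y+(Y+\Delta Y)\delta X.
\end{split}
\end{equation}

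\emph{The cutoff.} Let $0\le\psi\le1$ be the square of a smooth function, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $\chi_J:=\prod_n\psi(\av{v_n}_J/\mu_n)$ on $\cD$, and $\chi_J:=0$ on shorter intervals. Let $q_J$ be a large constant times the square bracket on $\cJ^*$, and zero elsewhere. Then
\begin{equation}\label{regular}
|\Delta\chi|\le q,\qquad|\delta\chi|\le\sqrt{q\chi}+q.
\end{equation}
Indeed, if $J\notin\cJ^*$ then $\chi$ vanishes at $J$ and $J_\pm$. If the bracket is at least $\frac14$, \eqref{regular} is trivial. Otherwise it follows from Taylor's formula and the bounds $t|\psi'(t)|\lesssim\sqrt{\psi(t)}$ and $t^2|\psi''(t)|\lesssim1$.

\emph{A convex function.} Let $\theta:=1-1/L$ and $B_J:=\av\phi_J^2\av u_J^{-\theta}$. Note that $\av u^{-\theta}\sim\av u^{-1}$ on members of $\cJ^*$ and on their first $k+1$ generations of descendants. For $|t|\le1$ let $\phi_t=\av\phi_J+t\delta_J\phi$, $u_t=\av u_J+t\delta_Ju$, $y_t=\phi_t\delta_Ju/u_t$ and $b(t)=\phi_t^2u_t^{-\theta}$. Then
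\[
b''(t)=u_t^{-\theta}\big(2(\delta_J\phi-\theta y_t)^2+\theta(1-\theta)y_t^2\big)\gtrsim L^{-1}u_t^{-\theta}(|\delta_J\phi|^2+y_t^2).
\]
For $|t|\le\frac12$ we have $u_t\sim u_0$ and $|y_0|\lesssim|y_t|+|\delta_J\phi|$. Also $|\delta B_J|\le|b'(0)|+\Delta B_J$ by convexity. Hence
\begin{equation}\label{convex}
\Delta B_J\gtrsim L^{-1}\av u_J^{-\theta}(|\delta_J\phi|^2+y_0^2),\qquad|\delta B|\lesssim\sqrt{LB\Delta B}+\Delta B.
\end{equation}

\emph{The sum.} The means $B^{(n)}_J:=\E_{Q\in\ch_n(J)}B_Q$ increase with $n$. Put
\[
\hat B:=B^{(k+1)},\qquad D:=\hat B-B,\qquad Y:=B^{(0)}+\dots+B^{(k)}.
\]
Then $\Delta Y=D$, and $|\delta(B^{(n)}-B)|\le B^{(n+1)}-B^{(1)}\le D$ for $n\le k$. So \eqref{convex} gives $|\delta Y|\lesssim L^{3/2}(\hat BD)^{1/2}$. By \eqref{leibniz} and \eqref{regular},
\[
\Delta(\chi Y)\ge\tfrac12\chi D-CL^3q\hat B.
\]
The sum $\sum_{J\in\cD}|J|\Delta(\chi Y)_J$ telescopes to $-(\chi Y)_{[0,1)}\le0$. Consequently $r:=L(\chi D+q\hat B)$ satisfies $\sum|J|r_J\lesssim L^4\sum|J|q_J\hat B_J$. Since $D_J\ge\E_{Q\in\ch_j(J)}\Delta B_Q$, this and \eqref{convex} bound the first term in the lemma.

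\emph{The supremum.} For $X:=\chi B$, \eqref{leibniz}--\eqref{convex} give $|\Delta X|\lesssim r$ and $|\delta X|\lesssim\sqrt{Xr}+r$. Also $X_{[0,1)}=-\sum|J|\Delta X_J$. Write $X$ as its initial value, plus its accumulated drift $\Delta X$, plus a martingale with increments $\pm\delta X$. By Davis's inequality for the martingale, $X^*:=\sup_JX_J\1_J$ satisfies
\[
\int X^*\lesssim\sum|J|r_J+\Big(\int X^*\Big)^{1/2}\Big(\sum|J|r_J\Big)^{1/2}.
\]
As $X^*$ is bounded, we conclude that $\int X^*\lesssim\sum|J|r_J$.
\end{proof}

\subsection{Biparameter estimates}\label{s:bi}
Fix a measurable $Z\subseteq\Omega$ and $\nu\in[e^{-L},1]$. For $n=0,1,2$ define
\[
\cR_n:=\{R\in\bfD:\av{\1_Z}_R\ge4^{-n}\nu\},\qquad\rho_R(v):=\frac{\av{\delta^2_Jv}_I^2}{\av v_R^2},\qquad\rho_R:=\tau_J+\rho_R(\1_Z).
\]
We say that $c_R\ge0$ is \emph{$K$-Carleson in $x_1$} if $\sum_{I\subseteq I_0}|I|c_{I\times J}\le K|I_0|$ for all $I_0,J$. In that case, for all $t_R\ge0$,
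\begin{equation}\label{carleson}
\sum_R|R|c_Rt_R\le K\sum_J|J|\int\sup_It_{I\times J}\1_I.
\end{equation}

\begin{lm}\label{l:rho}
If $(c_R)$ is $K$-Carleson in $x_1$ and $t_R\ge0$, then
\[
\nu\sum_{R\in\cR_2}|R|\rho_Rc_Rt_R\lessapprox K\int_Z\sup_{R\in\cR_2}t_R\1_R.
\]
\end{lm}

\begin{proof}
By the layer cake formula we may assume that $(t_R)$ is the indicator of a subfamily of $\cR_2$. Intersecting $Z$ with the union of this subfamily changes neither side. By \eqref{carleson}, it is then enough to show
\[
\sum_J|J|\int\sup_{I:\,R\in\cR_2}\nu\rho_R\1_I\lesssim L^2|Z|.
\]
The terms $\tau_J$ contribute $O(|Z|)$ by the weak $(1,1)$ inequality. For the others, fix $J$ and consider the functions $\phi:=\delta^2_J\1_Z$ and $w:=\nu+\av{\1_Z}_J$ of $x_1$. Let $r:=1+1/L$. By H\"older's inequality and $e^{-L}\le w\le2$,
\[
\nu\rho_R(\1_Z)\lesssim\frac{\av\phi_I^2}{\av w_I}\le\av{(\phi^2/w)^{1/r}}_I^r\,\frac{\av{w^{1/(2-r)}}_I^{2-r}}{\av w_I}\lesssim\av{(\phi^2/w)^{1/r}}_I^r.
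\]
By Doob's inequality in $L^r$, the supremum over $I$ has integral $\lesssim L\int\phi^2/w$. Now sum over $J$ using Lemma \ref{l:energy} in the variable $x_2$.
\end{proof}

From now on $\E_P$ and $\E_Q$ are means over $\ch_i(I)$ and $\ch_j(J)$. For $u>0$ set
\[
s_R(u):=\E_{P,Q}\frac{|\delta^1_P\delta^2_Qu|^2}{\av u_{P\times Q}},\quad
t_R(u):=\E_P\frac{\av{\delta^1_Pu}_J^2}{\av u_{P\times J}},\quad
\hat t_R(u):=\E_{J'\in\ch_{k+1}(J)}t_{I\times J'}(u),
\]
\[
\cE(u;\cR):=\sum_{R\in\cR}|R|s_R(u)+\sum_I|I|\int\sup_{J:\,R\in\cR}t_R(u)\1_J.
\]
A family of at most $e^L$ functions $a_\ell\ge e^{-L}$ is \emph{admissible} if $a:=\sum a_\ell$ satisfies $\av a_R\le e^L$ on $\cR_2$. We then write $a^*:=\sup_{R\in\cR_2}\av a_R\1_R$.

Let $u$ belong to an admissible family, and let $v\ge0$, $\mu>0$, $n\in\{0,1\}$. For fixed $I$ and $P$, apply Lemma \ref{l:cutoff} in $x_2$ to $\delta^1_Pu$ and $\av u_P$, with $v_1=\av{\1_Z}_I$ and $v_2=\av v_I$. Summation gives
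\begin{equation}\label{step}
\cE\big(u;\{R\in\cR_n:\av v_R\ge\mu\}\big)\lessapprox\sum_{R\in\cR_{n+1},\ \av v_R\ge\mu/4}|R|(\rho_R+\rho_R(v))\,\hat t_R(u).
\end{equation}
Lemma \ref{l:energy}, applied in $x_1$ to the functions $\av u_{J'}$, gives
\begin{equation}\label{packing}
\sum_{I\subseteq I_0,\ I\times J\in\cR_2}|I|\,\hat t_{I\times J}(u)\lesssim L|I_0|\av u_{I_0\times J}.
\end{equation}

\begin{prop}\label{p:one}
If $(a_\ell)$ is admissible, then $\nu\sum_\ell\cE(a_\ell;\cR_1)\lessapprox\int_Za^*$.
\end{prop}

\begin{proof}
Put $c_R:=\av a_R^{-1}\sum_\ell\hat t_R(a_\ell)$ on $\cR_2$, and $c_R:=0$ elsewhere. This sequence is $CL^2$-Carleson in $x_1$. To see this, sort the intervals $I\subseteq I_0$ with $I\times J\in\cR_2$ into $O(L)$ classes by the dyadic size of $\av a_{I\times J}$, and apply \eqref{packing} to the maximal intervals of each class. Now use \eqref{step} with $v=\mu=1$, and Lemma \ref{l:rho} with $t_R=\av a_R$.
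\end{proof}

The next estimate is needed only for $p>2$. Let $(a_\ell)$ and $(b_m)$ be admissible. Let $\xi_\ell$ be vectors and $\Gamma_m$ matrices, all of norm at most $e^L$, such that
\begin{equation}\label{joint}
\sum_\ell\av{a_\ell}_R\Big(\sum_m\av{b_m}_R|\Gamma_m\xi_\ell|^p\Big)^{p'/p}\lesssim1,\qquad R\in\cR_2.
\end{equation}
Given $\kappa,\mu\in[e^{-L},e^L]$ and $y\in\C^d$, put
\[
v_y:=\sum_mb_m\min(1,|\Gamma_my|/\kappa)^p,\qquad\cR^\ell_{\kappa,\mu}:=\{R\in\cR_0:\av{v_{\xi_\ell}}_R\ge\mu\},\qquad\lambda:=(\kappa^p\mu)^{-p'/p}.
\]
For fixed $c>0$, \eqref{joint} implies
\begin{equation}\label{active}
\sum_{\ell:\ \av{v_{\xi_\ell}}_R\ge c\mu}\av{a_\ell}_R\lesssim\lambda,\qquad R\in\cR_2.
\end{equation}

\begin{prop}\label{p:two}
There holds $\nu\sum_\ell\cE(a_\ell;\cR^\ell_{\kappa,\mu})\lessapprox\frac\lambda\mu\int_Zb^*$.
\end{prop}

\begin{proof}
Call $\ell$ active on $R$ if $R\in\cR_1$ and $\av{v_{\xi_\ell}}_R\ge\mu/4$. Let $c_R$ be the sum of $\hat t_R(a_\ell)$ over the active $\ell$. We claim that $(c_R)$ is $CL^2\lambda$-Carleson in $x_1$.

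Fix $J$ and $I_0$. Put $\varphi_I(y):=\av{v_y}_{I\times J}^{1/p}$ and $t:=(\mu/4)^{1/p}$. The function $\varphi_I$ is subadditive, and $\varphi_I(zy)\le2\varphi_I(y)$ for $|z|\le2$. We construct pairs $(I',\cK)$ with $\cK\subseteq\C^d$ compact, starting from $(I_0,\{|y|\le e^L\})$. The successors of $(I',\cK)$ are the pairs
\[
(I,\cK'),\qquad\cK':=\cK\cap\{\varphi_I\le t/(3d)\},
\]
where $I\subseteq I'$ is maximal subject to $I\times J\in\cR_1$ and $\max_\cK\varphi_I\ge t$. All these sets contain a fixed ball of radius $e^{-CL}$.

Let $\vol\cK$ be the maximum of $|\det(y_1,\dots,y_d)|$ over $y_n\in\cK$. Choose $y_1,\dots,y_d$ realizing $\vol\cK'$, and $y=\sum z_ny_n\in\cK$ with $\varphi_I(y)\ge t$. Some $|z_n|$ exceeds $2$, since otherwise $\varphi_I(y)\le2t/3$. Replacing $y_n$ by $y$ shows that $\vol\cK\ge2\vol\cK'$. The construction therefore has $O(L)$ generations.

Suppose $\ell$ is active on $I\times J$, with $I\subseteq I_0$. Then $\xi_\ell$ was removed at some selected interval $I''\supseteq I$, for otherwise the last pair above $I$ would have a successor above $I$. By \eqref{active}, the indices removed at $I''$ satisfy $\sum\av{a_\ell}_{I''\times J}\lesssim\lambda$. Thus \eqref{packing} gives
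\[
\sum_{I\subseteq I_0}|I|c_{I\times J}\lesssim L\lambda\sum_{I''}|I''|\lesssim L^2\lambda|I_0|,
\]
which is the claim.

If $\ell$ is active on $R$, then $\av b_R\ge\mu/4$, and the Cauchy--Schwarz inequality yields
\[
\rho_R+\rho_R(v_{\xi_\ell})\le\frac4\mu\Big(\rho_R\av b_R+\sum_m\frac{\av{\delta^2_Jb_m}_I^2}{\av{b_m}_R}\Big).
\]
Insert this in \eqref{step} with $n=0$ and sum over $\ell$. The first term is estimated by Lemma \ref{l:rho}. The second is estimated by \eqref{carleson}, followed by Proposition \ref{p:one} for $(b_m)$ with $i=0$ and the variables exchanged.
\end{proof}

\section{Matrix-weighted square functions}\label{s:matrix}

For $f:\Omega\to\C^d$ and seminorms $\|\cdot\|_R$ on $\C^d$, define
\[
\cN(f,\|\cdot\|,\cR):=\sum_{R\in\cR}|R|\big(\E_{P,Q}\|\delta^1_P\delta^2_Qf\|_R\big)^2+\sum_I|I|\int\sup_{J:\,R\in\cR}\big(\E_P\|\av{\delta^1_Pf}_J\|_R\big)^2\1_J.
\]
The two terms correspond to the shifted square functions and the mixed square-maximal functions of \cite{HPW,DKPS}.

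\subsection{A local bound}
We keep the notation of Subsection \ref{s:bi}. For $c_\ell\ge0$, two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
\Big(\sum_\ell c_\ell\,\E_{P,Q}|\delta^1_P\delta^2_Qa_\ell|\Big)^2\le\Big(\sum_\ell c_\ell^2\av{a_\ell}_R\Big)\sum_{\ell:\,c_\ell\ne0}s_R(a_\ell).
\end{equation}
The same holds with $\av{\delta^1_Pa_\ell}_J$ and $t_R(a_\ell)$. Write each real coordinate of $f$ as $(1+u_+)-(1+u_-)$. Then \eqref{CS} and Proposition \ref{p:one} show that
\begin{equation}\label{crude}
\av{|f|}_R\lesssim1\text{ on }\cR_2\quad\Longrightarrow\quad\nu\,\cN(f,|\cdot|,\cR_0)\lessapprox|Z|.
\end{equation}

\begin{prop}\label{p:local}
Let $p\ge2$. Let $F,G$ be positive, $\xi$ vector-valued and $\Gamma$ matrix-valued functions on $\Omega$. For $R\in\cR_2$ assume the following.
\begin{itemize}
\item[(a)] If $p=2$, then $\|\cdot\|_R=n_R$ is any seminorm bounded by $e^L|\cdot|$. If $p>2$, then
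\[
\av{G(|\Gamma|^{1/2}+|\Gamma|^p)}_R\le e^L,\quad\|y\|_R=\av{G|\Gamma y|^2}_R^{1/2},\quad n_R(y)=\av{G|\Gamma y|^p}_R^{1/p}.
\]
\item[(b)] $\av{F(|\xi|^{1/2}+|\xi|^{p'})}_R\le e^L$ and $\av{F\,n_R(\xi)^{p'}}_R\lesssim1$.
\end{itemize}
Let $\eta:=e^{-CL}$ with $C$ large, and put
\[
F^\sharp:=1+\sup_{R\in\cR_2}\av{F\1_{\{|\xi|\ge\eta\}}}_R\1_R,\qquad G^\sharp:=1+\sup_{R\in\cR_2}\av{G\1_{\{|\Gamma|\ge\eta\}}}_R\1_R.
\]
Then
\[
\nu\,\cN(F\xi,\|\cdot\|,\cR_0)\lessapprox\Big(\int_ZF^\sharp\Big)^{2/p}\Big(\int_ZG^\sharp\Big)^{1-2/p}.
\]
Moreover, $\|\av{F\xi}_R\|_R^2\lesssim(F^\sharp)^{2/p}(G^\sharp)^{1-2/p}$ on each $R\in\cR_0$. (For $p=2$, $G$ and $\Gamma$ play no role.)
\end{prop}

\begin{proof}
\emph{Rounding.} Let $(\xi_\ell)$ be an $\eta^2$-net in $\{\eta\le|y|\le1/\eta\}$ with at most $\eta^{-C}$ points. Where $\xi$ lies in this annulus, let $\wt\xi$ be a nearest point of the net, so that $|\xi-\wt\xi|\le\eta|\xi|$. Elsewhere let $\wt\xi=0$. For $p>2$ define $(\Gamma_m)$ and $\wt\Gamma$ in the same way. For some $c=c(p)>0$,
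\[
|\xi-\wt\xi|\le\eta^c(|\xi|^{1/2}+|\xi|^{p'}),\qquad|\Gamma-\wt\Gamma|^2\le\eta^c(|\Gamma|^{1/2}+|\Gamma|^p).
\]
With $\e$ a sufficiently high fixed power of $\eta$, set
\[
a_\ell:=\e+F\1_{\{\wt\xi=\xi_\ell\}},\qquad b_m:=\e+G\1_{\{\wt\Gamma=\Gamma_m\}},\qquad\wt f:=\sum_\ell a_\ell\xi_\ell.
\]
Then $a^*\le\min(F^\sharp,1/\eta)$ and $b^*\le\min(G^\sharp,1/\eta)$, so both families are admissible with $CL$ in place of $L$. For $p>2$ let
\[
\|y\|_R':=\Big(\sum_m\av{b_m}_R|\Gamma_my|^2\Big)^{1/2},\qquad n'_R(y):=\Big(\sum_m\av{b_m}_R|\Gamma_my|^p\Big)^{1/p}.
\]
For $p=2$ let both equal $\|y\|_R$. The choice of $\eta$ and $\e$ ensures that, on $\cR_2$,
\[
\av{|F\xi-\wt f|}_R\le e^{-L},\qquad\|y\|_R\le\|y\|'_R+e^{-L}|y|,\qquad n'_R(y)\le n_R(y)+e^{-L}|y|.
\]
In particular $n'_R(\wt\xi)\le n_R(\xi)+3e^{-L}|\xi|$, and (b) gives
\begin{equation}\label{joint2}
\sum_\ell\av{a_\ell}_R\,n'_R(\xi_\ell)^{p'}\lesssim1,\qquad R\in\cR_2.
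\end{equation}
Since $\|\cdot\|_R\le e^L|\cdot|$, we can apply \eqref{crude} to $e^L(F\xi-\wt f)$ and to $e^{-L}\wt f$. It follows that $F\xi$ and $\|\cdot\|$ may be replaced by $\wt f$ and $\|\cdot\|'$ in both assertions.

The second assertion then follows from \eqref{joint2} and H\"older's inequality, which give $\|\av{\wt f}_R\|_R'\lesssim\av a_R^{1/p}\av b_R^{1/2-1/p}$. For $p=2$, the first follows from \eqref{CS} with $c_\ell=\|\xi_\ell\|_R$, together with \eqref{joint2} and Proposition \ref{p:one}.

\emph{The case $p>2$.} Now \eqref{joint2} is \eqref{joint}. Sort first the numbers $|\Gamma_m\xi_\ell|$, and then the averages $\av{v_{\xi_\ell}}_R$, by dyadic size. For $R\in\cR_0$ this yields
\[
\|\xi_\ell\|'_R\lesssim\eta+\sum_{\kappa,\mu}\kappa\sqrt\mu\,\1_{\cR^\ell_{\kappa,\mu}}(R),
\]
where $\kappa,\mu$ run over the $O(L)$ powers of two in $[\eta^6,\eta^{-2}]$. We treat each term by \eqref{CS}. By Proposition \ref{p:one} and $a^*\le1/\eta$, the term $\eta$ contributes $\lessapprox|Z|$ to $\nu\cN$. By \eqref{active}, the term $(\kappa,\mu)$ contributes at most a constant times
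\[
\kappa^2\mu\lambda\cdot\nu\sum_\ell\cE(a_\ell;\cR^\ell_{\kappa,\mu})\lessapprox\Big(\frac\mu\lambda\Big)^{1-2/p}\min\Big(\int_Za^*,\ \frac\lambda\mu\int_Zb^*\Big).
\]
Here we used the definition of $\lambda$ and Propositions \ref{p:one} and \ref{p:two}. The right side is at most $(\int_Za^*)^{2/p}(\int_Zb^*)^{1-2/p}$.
\end{proof}

\subsection{The global bound}

\begin{prop}\label{p:global}
Let $p\ge2$, $[W,U']_{A_p}=1$ and $L:=k+2+\log(e+[W]_{A_p}+[U]_{A_p})$. Let $f,g$ be functions on $\Omega$ with $\|f\|_{L^p(U)},\|g\|_{L^{p'}(W')}\le1$. There is a matrix weight $\Sigma$ on $\Omega$ with
\begin{equation}\label{logdet}
\log\det\av\Sigma_R-\av{\log\det\Sigma}_R\lesssim L\qquad\text{for all }R,
\end{equation}
such that the matrices $\cA_R:=\av\Sigma_R^{1/2}$ satisfy
\begin{align}
\cN(f,|\cA\,\cdot|,\bfD)+\int\sup_{R\in\bfD}|\cA_R\av f_R|^2\1_R&\lessapprox[U']_{A_{p'}}^{2/p}[W]_{A_p}^{1-2/p},\label{fbound}\\
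\cN(g,|\cA^{-1}\cdot|,\bfD)+\int\sup_{R\in\bfD}|\cA_R^{-1}\av g_R|^2\1_R&\lessapprox[W]_{A_p}.\label{gbound}
\end{align}
These hold for all $i,j\le k$, and also with the variables exchanged.
\end{prop}

\begin{proof}
\emph{Step 1: majorants.} Choose $r>1$ with $r'=e^{CL}$, $C$ large. The strong maximal operator has norm at most $(r')^2$ on $L^r$. Following Rubio de Francia, set
\[
F:=\Big(\sum_{n\ge0}(2r'^2)^{-n}M^n\big((1+|U^{1/p}f|^p)^{1/r}\big)\Big)^r,
\]
and define $G$ likewise from $1+|W^{-1/p}g|^{p'}$. For $\Phi\in\{F,G\}$ we have $\int\Phi\lesssim1$ and $M(\Phi^{1/r})\le2r'^2\Phi^{1/r}$. Let $\sigma$ be as in (W2), with $(V,q)=(W,p)$ or $(U',p')$. For $\frac1{2p}\le\theta\le1$ we claim that
\begin{equation}\label{moments}
\av{\sigma^\theta\Phi^{1-\theta}}_R\le e^{CL}\av\sigma_R^\theta\big(\essinf_R\Phi\big)^{1-\theta}.
\end{equation}
Indeed, apply H\"older's inequality so that $\Phi$ appears with the power $1/r$. Then $\sigma$ appears with the power $1+O(r-1)$, and (W3) applies.

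Put $\Sigma:=G^{1-2/p}W^{2/p}$. By \eqref{moments} with $\theta=2/p$, for a.e.\ $x\in R$,
\[
|\Sigma(x)^{-1/2}\av\Sigma_R\Sigma(x)^{-1/2}|\le e^{CL}\av{|W^{1/p}W(x)^{-1/p}|^p}_R^{2/p}.
\]
Take logarithms and average in $x$. Jensen's inequality and $[W']_{A_{p'}}\le e^{CL}$ give \eqref{logdet}.

\emph{Step 2: a partition.} Let $\Theta:=\diag(U^{1/p},W^{1/p},F,G)$. Choose a maximal set of points $z\in\Omega$ whose values $\Theta(z)$ have mutual distances greater than $1$. At most $e^{Ct}$ of these values lie within distance $t\ge1$ of a given matrix $\Theta_0$, because the corresponding matrices $\Theta(z)\Theta_0^{-1}$ have norm at most $e^t$ and are $e^{-t}$-separated in norm. Partition $\Omega$ into measurable sets $Z_z$ on which $\dist(\Theta,\Theta(z))\le1$.

The mean of $\dist(\Theta(x),\Theta(y))$ over $x,y\in R$ is $O(L)$. This follows from Jensen's inequality, the $A_p$ conditions and the bound on $M(\Phi^{1/r})$. So three quarters of $R$ are covered by $e^{CL}$ of the sets $Z_z$. Hence, for a suitable power of two $\nu_0\ge e^{-CL}$,
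\begin{equation}\label{cover}
\text{the sets $Z_z$ with $\av{\1_{Z_z}}_R\ge\nu_0$ cover at least half of each $R$.}
\end{equation}
Let $\cR_0^{z,\nu}$ be the family $\cR_0$ associated with $Z_z$ and $\nu$. Then \eqref{cover} implies
\begin{equation}\label{split}
\cN(\cdot,\cdot,\bfD)\lesssim\sum_\nu\sum_z\nu\,\cN(\cdot,\cdot,\cR_0^{z,\nu}),
\end{equation}
where $\nu$ runs over the $O(L)$ powers of two in $[\nu_0,1]$.

\emph{Step 3: normalization.} Fix $\nu$ and $Z=Z_z$, and define
\[
\xi:=F(z)^{1/p'}U(z)^{1/p}\frac fF,\quad\Gamma:=\Big(\frac{G(z)}G\Big)^{1/p}W^{1/p}U(z)^{-1/p},\quad\zeta:=G(z)^{1/p}W(z)^{-1/p}\frac gG.
\]
Let $(\chi,\Phi,V,q,B)$ be one of
\[
(\xi,F,U',p',U(z)^{1/p}),\qquad(\Gamma,G,W,p,U(z)^{-1/p}),\qquad(\zeta,G,W,p,W(z)^{-1/p}),
\]
and let $\sigma:=|V^{1/q}B|^q$. In each case $|\chi|^q\le\sigma\Phi(z)/\Phi$. For $R\in\cR_2$ we have $\av\sigma_R\le e^{CL}$. To see this, restrict the outer integral to $R\cap Z$ in the definition of $[U]_{A_p}$, $[U',W]_{A_{p'}}$ or $[W']_{A_{p'}}$ respectively. By \eqref{moments},
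\begin{equation}\label{moments2}
\av{(\Phi/\Phi(z))|\chi|^\theta}_R\le e^{CL},\qquad\tfrac12\le\theta\le q,\quad R\in\cR_2.
\end{equation}
Furthermore, $\sigma\lesssim\av\sigma_R\sigma_R$ in the notation of Section \ref{s:max}, and $\Phi(z)\lesssim\nu^{-2}\av{\Phi^{1/2}}_R^2$. Thus $|\chi|\ge\eta$ implies $\Phi\le e^{CL}\av{\Phi^{1/2}}_R^2\sigma_R$. It follows that on $Z$,
\begin{equation}\label{dominate}
\Phi(z)+\sup_{R\in\cR_2}\av{\Phi\1_{\{|\chi|\ge\eta\}}}_R\1_R\lesssim\wt\Phi:=\Phi+M_{V,CL}\Phi.
\end{equation}
The functions $\wt F,\wt G$ do not depend on $z$ or $\nu$. Theorem \ref{t:max} gives $\int\wt F\lessapprox[U']_{A_{p'}}$ and $\int\wt G\lessapprox[W]_{A_p}$.

\emph{Step 4: conclusion.} Apply Proposition \ref{p:local} to $F/F(z)$, $G/G(z)$, $\xi$ and $\Gamma$. The moment conditions hold by \eqref{moments2}. The remaining condition holds because
\[
\frac{F(y)}{F(z)}\,n_R(\xi(y))^{p'}\le\av{|W^{1/p}U(y)^{-1/p}|^p}_R^{p'/p},
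\]
and the mean of the right side over $y\in R$ is at most $[U',W]_{A_{p'}}\sim1$. Undoing the normalization and using \eqref{dominate}, we get
\[
\nu\,\cN(f,|\cA\,\cdot|,\cR_0^{z,\nu})\lessapprox\Big(\int_Z\wt F\Big)^{2/p}\Big(\int_Z\wt G\Big)^{1-2/p}.
\]
By \eqref{split} and H\"older's inequality, this bounds the first term in \eqref{fbound}. The proposition also gives $|\cA_R\av f_R|^2\lesssim\Psi:=\wt F^{2/p}\wt G^{1-2/p}$ on $R\cap Z$ for $R\in\cR_0^{z,\nu}$. By \eqref{cover} this holds on half of every $R\in\bfD$. So the second term is $\lesssim\|M(\Psi^{1/2})\|_2^2\lesssim\int\Psi$, and \eqref{fbound} follows.

For \eqref{gbound}, apply Proposition \ref{p:local} with exponent $2$ to $G/G(z)$ and $\zeta$ in place of $F$ and $\xi$, with $\|y\|_R:=|\cA_R^{-1}\Sigma(z)^{1/2}y|$. On $\cR_2$ we have $\av\Sigma_R\gtrsim\nu\Sigma(z)$, so $\|y\|_R\le e^{CL}|y|$. Since $|\Sigma^{-1/2}g|^2\le G$,
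\[
\av{(G/G(z))\|\zeta\|_R^2}_R=\av{G^{-1}|\cA_R^{-1}g|^2}_R\le\av{|\cA_R^{-1}\Sigma^{1/2}|^2}_R\le d.
\]
We conclude as before, with $\wt G$ in place of both $\wt F$ and $\Psi$.
\end{proof}

\section{Estimating the cancellative and non-cancellative terms}\label{s:model}

We now prove Theorem \ref{t:main}. By (W1), the two-weight estimate is invariant under duality and contains the one-weight estimate. So we assume $p\ge2$. Multiplying $W$ by a constant, we also assume $[W,U']_{A_p}=1$.

Let $\Lambda$ be a model form of complexity $k$, and let $L$ be as in Proposition \ref{p:global}. It suffices to prove
\begin{equation}\label{goal}
\Lambda(f,g)\lessapprox[U']_{A_{p'}}^{1/p}[W]_{A_p}^{1/p'}\|f\|_{L^p(U)}\|g\|_{L^{p'}(W')},
\end{equation}
since polynomial growth in $k$ is summable in the representation theorem. We may restrict the sum in $\Lambda$ to finitely many $R$. These lie in a disjoint union of large dyadic squares, and by H\"older's inequality we may consider one square. After rescaling, the sum runs over $\bfD$ and $f,g$ have norm one. Take $\Sigma$ and $\cA_R$ from Proposition \ref{p:global}. The constant in \eqref{goal} is the geometric mean of the right sides of \eqref{fbound} and \eqref{gbound}. The arguments below are symmetric in $f,g$ and in the two variables.

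\subsection{Cancellative shifts and full paraproducts}
We use $|u\cdot v|\le|\cA_Ru||\cA_R^{-1}v|$. For \eqref{shift}, the estimate \eqref{goal} is then immediate from the Cauchy--Schwarz inequality.

By \eqref{duality}, each form in \eqref{full} is $\lesssim\int(\sum_Rx_R^2y_R^2\1_R)^{1/2}$, where $x_R$ and $y_R$ are the factors containing $f$ and $g$. The sum under the root is at most
\[
\Big(\sup_Rx_R^2\1_R\Big)\sum_Ry_R^2\1_R,\qquad\text{respectively}\qquad\Big(\sum_I\sup_Jx_R^2\1_R\Big)\Big(\sum_J\sup_Iy_R^2\1_R\Big).
\]
The integral of each factor is controlled by \eqref{fbound} or \eqref{gbound}, which proves \eqref{goal}.

\subsection{Partial paraproducts}
Here the symbol depends on $P$ and $P'$, so we must exchange means with suprema and square sums. We use the following standard inequality.

\begin{lm}\label{l:vector}
Let $\cG$ be the one-parameter dyadic maximal function $M$ or square function $S$. Then $\|\sum_{\ell=1}^n\cG u_\ell\|_2\lesssim\log(2n)\|\sum_{\ell=1}^n|u_\ell|\|_2$.
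\end{lm}

\begin{proof}
Take $r'=3+\log n$, so that the norms of $\ell^1_n$ and $\ell^r_n$ are comparable. For a dyadic $A_1$ weight $w$ of bounded characteristic, $\cG$ is of weak type $(1,1)$ and bounded on $L^2(w)$. By interpolation its norm on $L^r(w)$ is $O(r')$. Every nonnegative function in $L^{(2/r)'}$ has such a weight as a majorant of comparable norm. By duality, $\cG$ has norm $O(r')$ on $L^2(\ell^r)$.
\end{proof}

Fix $I$ in \eqref{partial} and write $\Sigma_J:=\av\Sigma_{I\times J}$. Declare $[0,1)$ a stopping interval. Below a stopping interval $J_0$, stop at the maximal $J\in\cD$ for which $\frac12\Sigma_{J_0}\le\Sigma_J\le2\Sigma_{J_0}$ fails. Let $\cC(J_0)$ consist of those $J\in\cD$ for which $J_0$ is the smallest stopping interval containing $J$.

The maximal dyadic subintervals of $J_0$ outside $\cC(J_0)$ form a partition $\Pi$ of $J_0$. With $B_J:=\Sigma_{J_0}^{-1/2}\Sigma_J\Sigma_{J_0}^{-1/2}$,
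\[
\sum_{J\in\Pi}|J|(\log\det\Sigma_{J_0}-\log\det\Sigma_J)=\sum_{J\in\Pi}|J|(\tr B_J-d-\log\det B_J)\gtrsim\sum_{J\in\Pi\text{ stopping}}|J|.
\]
As in \cite{TV}, the left sides telescope. By concavity of $\log\det$ and \eqref{logdet}, the stopping intervals inside any $J$ have total length $\lesssim L|J|$. Comparing level sets, we deduce that for all $x_J\ge0$,
\begin{equation}\label{coronas}
\sum_{J_0}\Big\|\sup_{J\in\cC(J_0)}x_J\1_J\Big\|_2^2\lesssim L\Big\|\sup_{J\in\cD}x_J\1_J\Big\|_2^2.
\end{equation}

For a fixed $J_0$ put
\[
u_P:=\Sigma_{J_0}^{1/2}\sum_{J\in\Pi}\av{\delta^1_Pf}_J\1_J,\qquad x_J:=\E_P\big(|\cA_R\av{\delta^1_Pf}_J|+|\cA_R\delta^1_P\delta^2_Jf|\big).
\]
Define $v_{P'}$ and $y_J$ in the same way from $g$, using the inverse matrices. The parents of the intervals of $\Pi$ lie in $\cC(J_0)$, so $\E_P|u_P|\lesssim\sup_{\cC(J_0)}x_J\1_J$, and similarly for $v_{P'}$. By \eqref{duality} and Lemma \ref{l:vector},
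\begin{align*}
\sum_{J\in\cC(J_0)}|J|\,\E_{P,P'}\beta_R^{PP'}|\av{\delta^1_Pf}_J\cdot\delta^1_{P'}\delta^2_Jg|&\lesssim\int(\E_PMu_P)(\E_{P'}Sv_{P'})\\
&\lesssim L^2\Big\|\sup_{\cC(J_0)}x_J\1_J\Big\|_2\Big\|\sup_{\cC(J_0)}y_J\1_J\Big\|_2.
\end{align*}
Sum over $J_0$ using \eqref{coronas}, multiply by $|I|$, and sum over $I$. Since
\[
\sum_I|I|\,\big\|\sup_Jx_J\1_J\big\|_2^2\lesssim\cN(f,|\cA\,\cdot|,\bfD)
\]
with $j=0$, and likewise for $g$, we obtain \eqref{goal}. This completes the proof of Theorem \ref{t:main}.\qed

\section{Lower bounds for the double Hilbert transform}\label{s:lower}

We prove Theorem \ref{t:lower}. We combine the triangular weights of Bu--Yang--Yuan \cite{BYY}, which are built from a Cantor function, with Lerner's idea \cite{L} of letting a hyperbolic family of scales contribute simultaneously.

Since $\alpha(p')=(p-1)\alpha(p)$, duality allows us to assume $1<p\le2$. For a large integer $N$ put
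\[
A:=N^{1+1/p},\qquad\e:=10^{-3}N^{-1/p'}.
\]
Then $\e N^2/A=10^{-3}$, and $\e^{-1}\lesssim(A/j)^{p-1}\le A/j$ for $j\le N$. It suffices to construct $W$ with $[W]_{A_p}\lesssim A^{p-1}$ for which the norm of $H\otimes H$ is $\gtrsim A^{p-1+1/p}(\log N)^{1/p}$.

\subsection{Four arrays}
For $1\le i,j\le N$, let $\psi(i)$ be the number of positive integers $n\le i$ with $\lfloor\log_2n\rfloor$ even. Then $i/3\le\psi(i)\le i$. Put $\lambda_0(i):=i$, $\lambda_1(i):=6\psi(i)-i\in[i,5i]$, and
\[
\chi(i,j):=\Big(\frac{\psi(i)\psi(j)}A-1\Big)_+,\qquad\kappa(i):=\exp\Big(-\frac{\psi(i)}{10}-\frac1{10}\sum_{n\le i}n^{1-p}\Big).
\]
Thus $\chi=0$ if $ij\le A$, and $\chi\ge1$ if $ij\ge18A$. For $\beta\in\{0,1\}^2$ let
\[
\Theta_\beta(i,j):=\exp\big(-\e\chi(i,j)(\lambda_{\beta_1}(i)+\lambda_{\beta_2}(j))\big),\qquad E_\beta:=\kappa(i)^{-\beta_1}\kappa(j)^{-\beta_2}\Theta_\beta.
\]
Note that $\Theta_\beta\le\Theta_\gamma$ if $\beta\ge\gamma$ coordinatewise.

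Let $\partial$ be the backward difference in $i$. Since $0\le\partial\chi\le(N/A)\partial\psi$, we have
\[
\partial\log E_\beta=\beta_1\frac{\partial\psi+i^{1-p}}{10}-\e\chi\,\partial\lambda_{\beta_1}-\theta\,\partial\psi\qquad\text{for some }\theta\in[0,10^{-2}].
\]
Hence $|\partial\log E_\beta|\le\frac14$. Moreover $\partial\log E_\beta\le-\e\chi$ if $\beta_1=0$, and $\partial\log E_\beta\ge\frac1{10}i^{1-p}+\e\chi$ if $\beta_1=1$. Telescoping, and splitting at $n=18A/j$ in the first and third sums below, we find
\begin{align}
\sum_{n\le i}E_\beta(n,j)^{-p'}&\lesssim\frac Aj\,E_\beta(i,j)^{-p'}&&(\beta_1=0),\label{s1}\\
\sum_{n\le i}n^{1-p}E_\beta(n,j)^p&\lesssim E_\beta(i,j)^p&&(\beta_1=1),\label{s2}\\
\sum_{n\le i}E_\beta(n,j)^p&\lesssim\Big(\frac Aj\Big)^{p-1}E_\beta(i,j)^p&&(\beta_1=1).\label{s3}
\end{align}
The symmetric estimates hold in the second index. Define
\[
\omega_{00}:=A^{1/p'}E_{00},\quad\omega_{10}:=(A/i)^{1/p'}E_{10},\quad\omega_{01}:=(A/j)^{1/p'}E_{01},\quad\omega_{11}:=E_{11},
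\]
with the single exception $\omega_{00}(1,1):=1$.

\begin{lm}\label{l:arrays}
For all $\beta,i,j$,
\begin{align*}
\sum_{n\le i,\ m\le j}4^{-p(1-\beta_1)(i-n)-p(1-\beta_2)(j-m)}\omega_\beta(n,m)^p&\lesssim A^{p-1}E_\beta(i,j)^p,\\
\sum_{n\le i,\ m\le j}4^{-p'\beta_1(i-n)-p'\beta_2(j-m)}\omega_\beta(n,m)^{-p'}&\lesssim E_\beta(i,j)^{-p'}.
\end{align*}
\end{lm}

\begin{proof}
The exceptional value decreases the first sum and adds at most $1\le E_{00}^{-p'}$ to the second, so we ignore it. Then $\omega_\beta$ changes by a factor at most $2$ between neighbouring indices. Any summation carrying a decaying power of $4$ is therefore dominated by its last term. This settles the first estimate for $\beta=00$ and the second for $\beta=11$.

For $\beta=10$ the two estimates reduce to \eqref{s2} and to the symmetric form of \eqref{s1}. The case $\beta=01$ is symmetric. For the second estimate with $\beta=00$, monotonicity in $m$ costs a factor $j$, and then \eqref{s1} applies. For the first with $\beta=11$, the symmetric form of \eqref{s2} costs a factor $j^{p-1}$, and then \eqref{s3} applies.
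\end{proof}

\subsection{The weight}
Let $\cC$ be the set of sums $\sum_{n=1}^Nc_n8^n$ with $c_n\in\{0,1\}$. Fixing the digits above $n$ defines an \emph{$n$-cluster}. It has $2^n$ points and diameter less than $2\cdot8^n$, and distinct $n$-clusters are at least $6\cdot8^n$ apart. For $x\in\R$ let $\iota(x)$ be the least $i\in\{1,\dots,N-1\}$ such that $x$ is within $8^i$ of $\cC$, and let $\iota(x):=N$ if there is none. Let $\phi$ be a primitive of $2^{-\iota}\kappa(\iota)\1_{\{\iota<N\}}$.

For any bounded interval $I$, with $i:=\max_I\iota$, we claim that
\begin{equation}\label{geometry}
|I\cap\{\iota=n\}|\lesssim4^{n-i}|I|\quad(n\le i),\qquad\osc_I\phi\lesssim4^i\kappa(i).
\end{equation}
For $n\le i$ and $n<N$, an interval of length $O(8^i)$ meets $\{\iota\le n\}$ in measure $O(2^{i-n}8^n)$. The first claim is trivial unless $I$ meets $\{\iota\le i-2\}$. In that case $|I|\gtrsim8^i$, and the claim follows by covering $I$ with intervals of length $8^i$. For the second, $I\cap\{\iota<N\}$ has diameter $O(8^i)$, so $\osc_I\phi\lesssim4^i\sum_{n\le i}2^{n-i}\kappa(n)$. It remains to note that $\kappa(n)\le e^{(i-n)/5}\kappa(i)$.

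Index the coordinates of $\C^4=\C^2\otimes\C^2$ by $\beta\in\{0,1\}^2$. With $i=\iota(x_1)$ and $j=\iota(x_2)$ define
\[
w_\beta(x):=4^{i(1/p'-\beta_1)+j(1/p'-\beta_2)}\omega_\beta(i,j),\qquad
\Phi(x):=\begin{pmatrix}1&0\\\phi(x_1)&1\end{pmatrix}\otimes\begin{pmatrix}1&0\\\phi(x_2)&1\end{pmatrix}.
\]
Put $B:=\diag(w_\beta)\Phi$ and $W:=(B^*B)^{p/2}$. Then $|W(x)^{1/p}W(y)^{-1/p}|=|B(x)B(y)^{-1}|$. The entry $(\beta,\gamma)$ of $B(x)B(y)^{-1}$ vanishes unless $\beta\ge\gamma$, in which case it equals
\[
\frac{w_\beta(x)}{w_\gamma(y)}\,(\phi(x_1)-\phi(y_1))^{\beta_1-\gamma_1}(\phi(x_2)-\phi(y_2))^{\beta_2-\gamma_2}.
\]
Given any rectangle $R=I\times J$, let $i=\max_I\iota$ and $j=\max_J\iota$. By \eqref{geometry} and Lemma \ref{l:arrays},
\[
(\osc_I\phi)^{\beta_1-\gamma_1}(\osc_J\phi)^{\beta_2-\gamma_2}\av{w_\beta^p}_R^{1/p}\av{w_\gamma^{-p'}}_R^{1/p'}\lesssim A^{1/p'}\frac{\Theta_\beta(i,j)}{\Theta_\gamma(i,j)}\le A^{1/p'}.
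\]
Therefore $[W]_{A_p}\lesssim A^{p-1}$.

\subsection{The test function}
Let $u:=\1_{\{\iota=1\}}$ and $f(y):=u(y_1)u(y_2)\Phi(y)^{-1}\mathbf e_{00}$. Since $\omega_{00}(1,1)=1$, we have $\|f\|_{L^p(W)}^p\lesssim4^N$. The coordinate $11$ of $B(H\otimes H)f$ is $w_{11}(x)v(x_1)v(x_2)$, where
\[
v(x):=\frac1\pi\int\frac{\phi(x)-\phi(y)}{x-y}\,u(y)\,dy.
\]
The integrand is nonnegative. Let $\iota(x)=i<n<N$, and consider the sibling of the $n$-cluster nearest to $x$. Its unit neighbourhood has measure $2^{n+1}$ and lies within $O(8^n)$ of $x$. It is separated from $x$ by an interval of length $\gtrsim8^n$ on which $\iota=n$, and across which $\phi$ increases by $\gtrsim4^n\kappa(n)$. These neighbourhoods are disjoint for different $n$, so
\[
v(x)\gtrsim\sum_{i<n<N}\kappa(n).
\]

Call $i$ good if $2^s\le i<\frac322^s$ for an odd $s$ with $8\le2^s\le N/2$. Then $\psi$ is constant on $[i,2^{s+1})$. So $\kappa(n)\sim\kappa(i)$ for $i<n\le i+\lceil i^{p-1}/4\rceil$, and $v\gtrsim i^{p-1}\kappa(i)$ on $\{\iota=i\}$. This set has measure $\gtrsim2^{N-i}8^i$. If $ij\le A$, then $w_{11}^p=4^{-i-j}(\kappa(i)\kappa(j))^{-p}$. Consequently
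\[
\|(H\otimes H)f\|_{L^p(W)}^p\gtrsim4^N\sum_{i,j\text{ good},\ ij\le A}(ij)^{p(p-1)}.
\]
There are $\gtrsim\log N$ odd $s$ with $A/N\le2^s\le N/2$. For each of them choose an odd $s'$ with $A/16<2^{s+s'}\le A/4$. This produces $\gtrsim A$ good pairs with $A/16\le ij\le A$. The last sum is thus $\gtrsim A^{p(p-1)+1}\log N$, which proves Theorem \ref{t:lower}.\qed

\begin{thebibliography}{99}

\bibitem{B} J.~Brossard, \emph{Comparaison des ``normes'' $L_p$ du processus croissant et de la variable maximale pour les martingales r\'eguli\`eres \`a deux indices. Th\'eor\`eme local correspondant}, Ann. Probab. 8 (1980).

\bibitem{BYY} F.~Bu, D.~Yang, W.~Yuan, \emph{Sharp matrix-weighted lower bounds for non-degenerate convolution Calder\'on--Zygmund operators}, arXiv:2609.33560.

\bibitem{CIM} D.~Cruz-Uribe, J.~Isralowitz, K.~Moen, \emph{Two weight bump conditions for matrix weights}, Integral Equations Operator Theory 90 (2018).

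\bibitem{DWW} F.~Di~Plinio, B.~D.~Wick, T.~Williams, \emph{Wavelet representation of singular integral operators}, arXiv:2009.01212.

\bibitem{DKPS} K.~Domelevo, S.~Kakaroumpas, S.~Petermichl, O.~Soler i Gibert, \emph{Boundedness of Journ\'e operators with matrix weights}, arXiv:2102.03395.

\bibitem{DPTV} K.~Domelevo, S.~Petermichl, S.~Treil, A.~Volberg, \emph{The matrix $A_2$ conjecture is false, i.e.\ $3/2>1$}, arXiv:2402.06961.

\bibitem{GS} R.~F.~Gundy, E.~M.~Stein, \emph{$H^p$ theory for the poly-disc}, Proc. Nat. Acad. Sci. U.S.A. 76 (1979).

\bibitem{HPW} I.~Holmes, S.~Petermichl, B.~D.~Wick, \emph{Weighted little bmo and two-weight inequalities for Journ\'e commutators}, Anal. PDE 11 (2018).

\bibitem{JQWX} Y.~Jiao, X.~Quan, L.~Wu, G.~Xie, \emph{On the matrix $A_p$ conjecture}, arXiv:2609.14584.

\bibitem{J} J.-L.~Journ\'e, \emph{Calder\'on--Zygmund operators on product spaces}, Rev. Mat. Iberoamericana 1 (1985).

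\bibitem{KS} S.~Kakaroumpas, O.~Soler i Gibert, \emph{Vector valued estimates for matrix weighted maximal operators and product BMO}, arXiv:2407.16776.

\bibitem{L} A.~K.~Lerner, \emph{Failure of the linear $A_2$ bound for the strong maximal operator}, arXiv:2609.14008.

\bibitem{M} H.~Martikainen, \emph{Representation of bi-parameter singular integrals by dyadic operators}, Adv. Math. 229 (2012).

\bibitem{NPTV} F.~Nazarov, S.~Petermichl, S.~Treil, A.~Volberg, \emph{Convex body domination and weighted estimates with matrix weights}, Adv. Math. 318 (2017).

\bibitem{OR} S.~Ombrosi, G.~Rey, \emph{Improved weighted bounds for the strong maximal function}, arXiv:2609.17246.

\bibitem{TV} S.~Treil, A.~Volberg, \emph{Wavelets and the angle between past and future}, J. Funct. Anal. 143 (1997).

\bibitem{V} E.~Vuorinen, \emph{The strong matrix weighted maximal operator}, arXiv:2306.03858.

\end{thebibliography}

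\end{document}
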